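\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\CC}[1]{\mathbb{C}^{#1}}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{thm1}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\title[Continuation of mappings from nonminimal manifolds]{Continuation of Holomorphic Mappings from Nonminimal Manifolds into Real-Algebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M\subset\CC{n}$ be a connected generic real-analytic manifold that is minimal somewhere. We construct a neighbourhood $U$ of $M$ and a complex-analytic set $X\subset U$, meeting $M$ exactly at its nonminimal points, such that every undeformable germ of a holomorphic map from $M$ into a real-algebraic set extends as a correspondence along every path in $U\setminus X$. There is no condition on Levi forms, dimensions or codimensions. For hyperquadric targets the extension is a meromorphic map, and it is holomorphic for equidimensional maps of hypersurfaces of generically full rank. In the last case we compute the monodromy from the hyperquadrics that receive the two halves of $M$, show that every pair of hyperquadrics occurs, and describe the singularity at $X$ when $M$ is $1$-nonminimal.
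\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A nondegenerate indefinite Hermitian matrix $H$ of size $N+1$ defines a \emph{hyperquadric}
\begin{equation}\label{e.Q}
\Q=\{[x]\in\CP{N}: h(x,x)=0\},\qquad h(x,y)=y^*Hx .
\end{equation}
The basic example is the sphere $S^{2N-1}$. Pinchuk \cite{Pi} discovered that a local equivalence between a strictly pseudoconvex real-analytic hypersurface $M\subset\CC{n}$, $n>1$, and the sphere continues along all paths in $M$. His theorem has been carried over to real-algebraic targets by Shafikov \cite{Sh}, to manifolds of higher codimension and equal CR dimension by Hill and Shafikov \cite{HS}, and to compact strictly pseudoconvex algebraic targets of larger dimension by Shafikov and Verma \cite{SV}. Mir and Zaitsev \cite{MZ} treated maps from generic manifolds into spheres of any dimension. In all these works $M$ is \emph{minimal}. For a hypersurface this means that it contains no germ of a complex hypersurface.

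The nonminimal case was taken up by Kossovskiy and Shafikov \cite{KS}. Suppose that a hypersurface $M$ contains a complex hypersurface $X$ and that $M\setminus X$ is Levi nondegenerate at every point. They proved that a biholomorphic germ sending $M$ into $\Q\subset\CP{n}$ continues along all paths in $U\setminus X$, for some neighbourhood $U$ of $X$. They also showed that the branches differ by projective transformations, and that sphericity passes from one half of $M\setminus X$ to the other. Merker \cite{Me2} then showed by curvature equations that sphericity passes across any Levi degenerate set; his argument does not continue the map. The following example suggests that the continuation theorem should hold much more widely.

\begin{ex}
The real-analytic hypersurface
$$
M=\{(z,w)\in\CC{2}: w=re^{i(|z|^4+r|z|^6)},\ r\in\mathbb R\},
$$
taken near the origin, contains $X=\{w=0\}$. The map $f=(z^2,\,z^3\sqrt w,\,\log w)$ sends the half $r>0$ into $\{\im x_3=|x_1|^2+|x_2|^2\}\subset\CC{3}$. The theorem of \cite{KS} does not apply, both because $M$ is Levi degenerate along $z=0$ and because the dimensions differ. Nevertheless $f$ continues along every path that avoids $X$.
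\end{ex}

We prove the continuation theorem for all real-analytic sources that are minimal somewhere and all real-algebraic targets. A \emph{real-algebraic set} $M'\subset\CP{N}$ is the common zero set of finitely many real-valued polynomials $P_i(x,\bar x)$, bihomogeneous of a common bidegree $(e,e)$. Every real-algebraic subset of $\CC{N}$ is the affine part of such a set.

Maps that depend on an arbitrary function have to be excluded. Let $f:(\CC{n},p)\to\CP{N}$ be a holomorphic germ with $f(M)\subset M'$. In the spirit of Lamel and Mir \cite{LM}, call $f$ \emph{deformable at $q\in M$} if there is a map $f^t(Z)$, holomorphic in $(Z,t)$ near $(q,0)\in\CC{n}\times\mathbb C$, with
$$
f^0=f,\qquad \partial_tf^t(q)|_{t=0}\neq0,\qquad f^t(M)\subset M'\ \text{ for all small } t\in\mathbb C .
$$
We call $f$ \emph{undeformable} if such points $q$ are not dense in any neighbourhood of $p$ in $M$. If $M'$ contains no complex curves near $f(p)$, this holds automatically. In particular it holds for all maps into spheres and, by \cite{DF}, into compact real-algebraic subsets of $\CC{N}$.

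\begin{thm1}\label{t.1}
Let $M\subset\CC{n}$ be a connected generic real-analytic submanifold which is minimal at some point. There are a connected open set $U\supset M$ and a proper complex-analytic subset $X\subset U$, with $X\cap M$ equal to the set of nonminimal points of $M$, that have the following property. Let $N$ be arbitrary, let $M'\subset\CP{N}$ be a real-algebraic set, and let $f$ be an undeformable germ at $p\in M\setminus X$ with $f(M)\subset M'$. Then:

\smallskip
(i) $f$ extends as a correspondence along every path in $U\setminus X$. More precisely, if $\widetilde U$ is the universal cover of $U\setminus X$, then the graph of $f$ lies in an irreducible $n$-dimensional analytic subset of $\widetilde U\times\CP{N}$.

\smallskip
(ii) If $M'$ is a hyperquadric, then $f$ extends as a meromorphic map along every path in $U\setminus X$.

\smallskip\noindent
If $M$ is a hypersurface, then $X$ is the union of the complex hypersurfaces contained in $M$.
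\end{thm1}

The examples in Section~4 show that none of the three hypotheses (minimality somewhere, algebraicity, undeformability) can be dropped. They also show that branching in (i) and indeterminacy in (ii) can occur in every neighbourhood of $X$.

In equal dimensions there is no indeterminacy, and the Levi degenerate points account for all the degeneracy of the map. For the rest of the introduction, $M$ is a connected real-analytic hypersurface, and $f$ is a germ at a minimal point of $M$ which has generic rank $n$ and sends $M$ into a hyperquadric in $\CP{n}$. The sets $U$ and $X$ are those of Theorem~\ref{t.1}.

\begin{thm1}\label{t.2}
(i) The germ $f$ extends holomorphically along every path in $U\setminus X$. Any two branches at a point differ by an automorphism of $\CP{n}$.

\smallskip
(ii) Every branch at a point $q\in M\setminus X$ sends $(M,q)$ transversally into a hyperquadric. It is biholomorphic at $q$ if and only if $M$ is Levi nondegenerate at $q$.

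\smallskip
(iii) If $M\setminus X$ is Levi nondegenerate, then all branches are locally biholomorphic after $U$ is shrunk.
\end{thm1}

Thus Theorem~\ref{t.2} contains the main theorem of \cite{KS}. We next determine how the two halves of $M$ are related. Choose local coordinates $(z,w)\in\CC{n-1}\times\mathbb C$ at a point $0\in X$ with $X=\{w=0\}$ and $T_0M=\{\im w=0\}$. Near $0$, let $M^\pm$ be the part of $M$ where $\pm\re w>0$. Let $f^+$ be a branch of $f$ over $\{\re w>0\}$, and let $f^-$ be its continuation by a clockwise half-turn about $X$. Then $f^\pm(M^\pm)$ lies in a hyperquadric $\Q^\pm$, with matrix $H^\pm$. A counterclockwise full turn changes $f^+$ into $\sigma\circ f^+$, where $\sigma\in\operatorname{Aut}(\CP{n})$ is the \emph{monodromy operator} of \cite{KS}.

\begin{thm1}\label{t.3}
(i) The operator $\sigma$ is given by the matrix $(H^+)^{-1}H^-$. In particular, the continuation of $f^+$ near $0$ is single-valued if and only if $\Q^+=\Q^-$.

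\smallskip
(ii) Every ordered pair of hyperquadrics in $\CP{n}$ occurs as $(\Q^+,\Q^-)$, even with $M\setminus X$ Levi nondegenerate. In particular, the signatures of $M^+$ and $M^-$ can be prescribed independently.

\smallskip
(iii) An automorphism of $\CP{n}$ occurs as a monodromy operator if and only if it is conjugate to one given by a real matrix.
\end{thm1}

The implication from single-valuedness to $\Q^+=\Q^-$, and an example with different signatures, are in \cite{KS}. Finally, we describe the singularity at $X$ in the least degenerate case. In normal coordinates $M$ has an equation $\im w=(\re w)^m\phi(z,\bar z,\re w)$ with $\phi(z,\bar z,0)\not\equiv0$, and is then called \emph{$m$-nonminimal}.

\begin{thm1}\label{t.4}
If $M$ is $1$-nonminimal at $0$, then near $0$ the continuation of $f^+$ has the form $[w^A\Psi(z,w)]$, where $A$ is a constant matrix and the vector $\Psi$ is holomorphic in a full neighbourhood of $0$. Consequently, $f^+$ extends meromorphically to a neighbourhood of $0$ if and only if $\Q^+=\Q^-$.
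\end{thm1}

In the monodromy formula of \cite{KS} the second factor is defined only off $X$. For $n=2$ and Levi nondegenerate $M\setminus X$, extension of single-valued maps to $X$ was proved in \cite{KS2} under a Fuchsian condition, which covers $m=1$.

The main idea is to continue, in place of $f$, a pair of families of linear spaces, each of which is the reflection of the other. The germs of such pairs form a covering space over the minimal part of the complexification of $M$. This replaces the rigidity of projective maps used in \cite{KS}, which is not available for general targets. Several ingredients are known. Extension along iterated Segre varieties is used in \cite{Sh,HS,KS}. Reflecting twice goes back to Forstneri\v c \cite{Fo} and Zaitsev \cite{Za}, and is used in \cite{SV}. Chains of flows on the complexification are Merker's version \cite{Me1} of the Segre sets of \cite{BER1}.

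Section~2 constructs $U$ and $X$. In Section~3 we introduce the pairs just mentioned and continue them along Segre varieties. Section~4 treats arbitrary paths and proves Theorem~\ref{t.1}. Sections~5 and~6 prove Theorem~\ref{t.2} and show that local algebraicity also passes across $X$. Theorems~\ref{t.3} and~\ref{t.4} are proved in Sections~7 and~8.

\section{Background: Segre varieties and the complexification}

We refer to \cite{BER2} for the standard facts used in this section. For a holomorphic map $F$ we write $\bar F(\zeta)=\overline{F(\bar\zeta)}$.

Let $M$ be as in Theorem~\ref{t.1}, with local defining equations $\rho(Z,\bar Z)=0$. Its \emph{complexification} is a connected complex submanifold $\M\subset\CC{n}\times\CC{n}$ which contains the diagonal $\{(Z,\bar Z):Z\in M\}$ and is given near it by $\rho(Z,\zeta)=0$. We take $\M$ so small that the projections $\pi_1(Z,\zeta)=Z$ and $\pi_2(Z,\zeta)=\zeta$ are submersions. Let $\F_j$ be the foliation by the fibres of $\pi_j$. The leaves of $\F_2$ are the Segre varieties of $M$, and those of $\F_1$ are their conjugates. We shall often use that $M$ is a uniqueness set for holomorphic functions in $\CC{n}$, and that the diagonal is one in $\M$.

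For $\mu\in\M$, let $\mathfrak g(\mu)\subset T_\mu\M$ be spanned by the holomorphic vector fields tangent to $\F_1$ or to $\F_2$ and by their iterated brackets. Put
$$
\X=\{\mu\in\M:\mathfrak g(\mu)\neq T_\mu\M\}.
$$
This is an analytic set. For real-analytic manifolds minimality is equivalent to finite type, so $M$ is minimal at $p$ exactly when $(p,\bar p)\notin\X$. In particular $\X\neq\M$.

The set $\X$ is a union of leaves of each foliation. Indeed, let $T$ be tangent to $\F_1$ or $\F_2$, and let $S$ be one of the fields spanning $\mathfrak g$. The Taylor expansion $(e^{tT})^*S=\sum_k t^k(\operatorname{ad}T)^kS/k!$ shows that the flow of $T$ preserves $\dim\mathfrak g$.

If $M$ is a hypersurface, then each of its points is the origin of \emph{normal coordinates} $Z=(z,w)$, $\zeta=(\chi,\tau)$, in which $\M$ is given by
\begin{equation}\label{e.normal}
w=\Theta(z,\chi,\tau),\qquad \Theta(z,0,\tau)=\Theta(0,\chi,\tau)=\tau .
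\end{equation}

\begin{propos}\label{p.U}
There are a connected open set $U\supset M$ and a continuous map $s:U\to\M$ with $\pi_1\circ s=\mathrm{id}$ and $s(Z)=(Z,\bar Z)$ for $Z\in M$. The set $X=s^{-1}(\X)$ is a proper complex-analytic subset of $U$, and $X\cap M$ is the set of nonminimal points. If $M$ is a hypersurface, then $U$ can be chosen so that $X$ is the union of the complex hypersurfaces in $M$.
\end{propos}

\begin{proof}
Take a tubular neighbourhood of $M$ with retraction $r$, and a smooth complement to $T\F_1$ in $T\M$. Lift the segment from $r(Z)$ to $Z$ to a curve in $\M$ that is tangent to this complement and starts at $(r(Z),\overline{r(Z)})$. The lift exists for all $Z$ in a connected neighbourhood $U$ of $M$. Let $s(Z)$ be its endpoint.

Near $s(Z_0)$ we can identify $\M$ with a product of polydiscs $U_0\times B$, so that $\pi_1$ is the projection to $U_0$. Since $\X$ is a union of leaves, it has there the form $X_0\times B$ with $X_0\subset U_0$ proper analytic. Thus $X=X_0$ near $Z_0$.

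Now let $M$ be a hypersurface, and use \eqref{e.normal} at a nonminimal point, with $(z,\chi,\tau)$ as coordinates on $\M$. The points $(z,\chi,\tau)$ and $(0,\chi,\tau)$ lie on one leaf of $\F_2$. The points $(0,\chi,\tau)$ and $(0,0,\tau)$ lie on one leaf of $\F_1$. So membership in $\X$ depends only on $\tau$, and $\X=\{\tau=0\}$ near the origin. By symmetry, also $\X=\{w=0\}$. Hence $\Theta(z,\chi,0)\equiv0$, and $X=\{w=0\}\subset M$ near $0$. It remains to shrink $U$.
\end{proof}

These $U$, $s$ and $X$ are fixed from now on. They are chosen without reference to any map or target.

\section{Extension along Segre varieties}

Fix a finite-dimensional complex vector space $E$ and a bilinear map $b:E\times E\to\CC{k}$. Let $K_\mu$ be the field of meromorphic germs at $\mu\in\M$. A \emph{family} at $\mu$ is a $K_\mu$-linear subspace of $K_\mu\otimes E$. Equivalently, it is a germ of a meromorphic map into a Grassmannian of $E$. Families on open sets, and their continuation along paths, are understood in this second sense.

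Call a family \emph{$j$-constant} if it is stable under differentiation by the vector fields tangent to $\F_j$. Such a family is the pull-back by $\pi_j$ of a meromorphic family at $\pi_j(\mu)$. To see this, take a basis in reduced echelon form. The derivatives of the basis vectors belong to the family and vanish in the pivot positions, so they are zero. Conversely, every pull-back by $\pi_j$ is $j$-constant. Denote by $\langle A\rangle_j$ the smallest $j$-constant family containing $A$, and define the \emph{reflections}
$$
R_2A=\{u: b(\langle A\rangle_2,u)=0\},\qquad
R_1A=\{u: b(u,\langle A\rangle_1)=0\}.
$$
By the Leibniz rule, the left and right annihilators of a $j$-constant family are $j$-constant. It follows that $R_2A$ is the largest $2$-constant family $A'$ with $b(A,A')=0$. Similarly, $R_1A$ is the largest $1$-constant family $A'$ with $b(A',A)=0$.

Reflections commute with analytic continuation. Indeed, on a small polydisc choose a meromorphic basis of $A$ and a holomorphic frame of $\F_j$. At every point, $\langle A\rangle_j$ is spanned by the derivatives of the basis along the frame of order at most $\dim E$. So $R_jA$ is the kernel of one matrix of meromorphic functions on the polydisc. The rank of this matrix over $K_\mu$ does not depend on $\mu$, by the identity theorem. Therefore the reflections of the germs of a family on a connected open set are again the germs of a family on that set.

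\begin{dfn}
A pair of families $(A_1,A_2)$ is \emph{polar} if $A_1=R_1A_2$ and $A_2=R_2A_1$.
\end{dfn}

In a polar pair, $A_j$ is $j$-constant and $b(A_1,A_2)=0$. By the preceding paragraph, any continuation of a polar pair is polar.

\begin{propos}\label{p.hull}
Let $B_j$ be $j$-constant families at $\mu$, $j=1,2$, with $b(B_1,B_2)=0$. Then there is a polar pair $(A_1,A_2)$ at $\mu$ with $B_j\subset A_j$.
\end{propos}

\begin{proof}
Put $A_2=R_2B_1$ and $A_1=R_1A_2$. By maximality, $B_2\subset A_2$, $B_1\subset A_1$ and $A_2\subset R_2A_1$. Since reflections reverse inclusions, also $R_2A_1\subset R_2B_1=A_2$.
\end{proof}

\begin{propos}\label{p.leaf}
A polar pair at $\mu$ extends along every path that starts at $\mu$ and lies in a leaf of $\F_1$ or of $\F_2$.
\end{propos}

\begin{proof}
By symmetry it suffices to consider $\F_1$. Write $A_1=\alpha\circ\pi_1$, where $\alpha$ is defined near $\pi_1(\mu)$. The family $\alpha\circ\pi_1$ is defined on a connected neighbourhood of the entire leaf through $\mu$. So is its reflection $R_2(\alpha\circ\pi_1)$, whose germ at $\mu$ is $A_2$.
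\end{proof}

\section{Extension along an arbitrary path}

\begin{thm}\label{t.cover}
A polar pair at a point of $\M\setminus\X$ extends along every path in $\M\setminus\X$ starting at that point.
\end{thm}

\begin{proof}
Let $\mathcal P$ be the set of all polar pairs at points of $\M\setminus\X$, with the usual topology of a space of germs. It is Hausdorff by the identity theorem, and the projection $\varpi:\mathcal P\to\M\setminus\X$ is a local homeomorphism. We show that $\varpi$ is a covering map. The theorem then follows by lifting paths.

\smallskip
{\bf Step 1.} Call a smooth real vector field on $\M\setminus\X$ \emph{admissible} if it has compact support and is tangent to $\F_1$ or to $\F_2$. It is complete, and each of its trajectories lies in a leaf. By Proposition~\ref{p.leaf}, its lift to $\mathcal P$ is also complete. So, for admissible $T_1,\dots,T_l$ and $t\in\mathbb R^l$, the diffeomorphism
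$$
\Phi_t=e^{t_lT_l}\circ\dots\circ e^{t_1T_1}
$$
of $\M\setminus\X$ is covered by a homeomorphism $\widetilde\Phi_t$ of $\mathcal P$ that depends continuously on $t$.

\smallskip
{\bf Step 2.} Fix $\mu\in\M\setminus\X$. We use the standard rank argument for orbits of vector fields (cf.\ \cite{Su}). Choose $l$, the fields $T_j$ and $t^0\in\mathbb R^l$ so that the rank of $t\mapsto\Phi_t(\mu)$ at $t^0$ is as large as possible. The rank is then constant near $t^0$, and a small neighbourhood of $t^0$ is mapped onto a submanifold $S$. Every admissible field is tangent to $S$, since otherwise appending it to the list would increase the rank. Hence all brackets of admissible fields are tangent to $S$. The admissible fields include cut-offs of the real parts of the holomorphic fields tangent to $\F_1$ or $\F_2$. As $S\cap\X=\emptyset$, it follows that $S$ is open.

Thus $t\mapsto\Phi_{t^0}^{-1}\Phi_t(\mu)$ is a submersion at $t^0$ and sends $t^0$ to $\mu$. Let $\nu\mapsto t(\nu)$ be a smooth right inverse of it on a neighbourhood $W$ of $\mu$.

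\smallskip
{\bf Step 3.} For each $A\in\varpi^{-1}(\mu)$, the map
$$
\nu\longmapsto\widetilde\Phi_{t^0}^{-1}\widetilde\Phi_{t(\nu)}(A)
$$
is a continuous section of $\varpi$ over $W$, and so has open image. For fixed $\nu$, the homeomorphism $\widetilde\Phi_{t^0}^{-1}\widetilde\Phi_{t(\nu)}$ maps $\varpi^{-1}(\mu)$ bijectively onto $\varpi^{-1}(\nu)$. Therefore the images of these sections are disjoint and fill $\varpi^{-1}(W)$. So $W$ is evenly covered.
\end{proof}

\begin{corol}\label{c.U}
If $(\alpha\circ\pi_1,\beta\circ\pi_2)$ is a polar pair at $(p,\bar p)$, where $p\in M\setminus X$, then $\alpha$ extends meromorphically along every path in $U\setminus X$ starting at $p$.
\end{corol}

\begin{proof}
Given such a path $\gamma$, continue the pair along $s\circ\gamma$. The first member stays $1$-constant, so it is the pull-back of a continuation of $\alpha$ along $\gamma$.
\end{proof}

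\begin{proof}[Proof of Theorem~\ref{t.1}]
Let $v(x)\in E$ be the vector of all monomials of degree $e$ in $x\in\CC{N+1}$. The equations of $M'$ can be written as $b(v(x),v(\bar x))=0$, where $b$ is bilinear and
\begin{equation}\label{e.herm}
\overline{b(u,u')}=b(\bar u',\bar u).
\end{equation}
Write $f=[F]$ with $F(p)\neq0$. Complexifying the inclusion $f(M)\subset M'$ gives
$$
b\big(v(F(Z)),v(\bar F(\zeta))\big)=0\quad\text{on }\M .
$$
By Proposition~\ref{p.hull}, there is a polar pair $(\alpha(Z),\beta(\zeta))$ at $(p,\bar p)$ with $v(F)\in\alpha$ and $v(\bar F)\in\beta$. The involution $(Z,\zeta)\mapsto(\bar\zeta,\bar Z)$ interchanges the two foliations. Together with \eqref{e.herm}, this shows that $(\bar\beta(Z),\bar\alpha(\zeta))$ is polar too.

By Corollary~\ref{c.U} and the monodromy theorem, $\alpha$ and $\bar\beta$ extend to meromorphic families on $\widetilde U$. So does their intersection $C=\alpha\cap\bar\beta$, taken over the fields of meromorphic germs. We identify a small ball about $p$ with one of its lifts to $\widetilde U$. There $v(F)\in C$.

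Outside a proper analytic subset $\Sigma$ of this ball, the maps $\alpha$, $\bar\beta$ and $C$ are holomorphic. If $Z\in M\setminus\Sigma$ and $u\in C(Z)$, then $u\in\alpha(Z)$ and $\bar u\in\beta(\bar Z)$, so $b(u,\bar u)=0$. Thus, near $p$,
\begin{equation}\label{e.fibre}
Z\in M\setminus\Sigma,\quad v(x)\in C(Z)\quad\Longrightarrow\quad[x]\in M'.
\end{equation}

(i) Let $V_0$ be the set of $(Z,[x])\in\widetilde U\times\CP{N}$ such that $v(x)\in c$ for some point $(Z,c)$ of the closed graph of $C$. It is analytic by Remmert's proper mapping theorem, and it contains the graph of $f$. Let $V\subset V_0$ be the smallest analytic subset containing that graph. Then $V$ is irreducible, and the graph is not contained in its singular locus. Enlarging $\Sigma$, we may assume that $(Z,f(Z))$ is a regular point of $V$ for $Z\notin\Sigma$.

Let $q\in M\setminus\Sigma$ be near $p$. The projection $V\to\widetilde U$ is a submersion at $(q,f(q))$, because the graph of $f$ is a section of it. If $\dim V>n$, then $V$ contains the graphs of a holomorphic family $f^t$ near $q$, with $f^0=f$ and $\partial_tf^t(q)|_{t=0}\neq0$. By \eqref{e.fibre}, $f^t(M)\subset M'$. Since $M\setminus\Sigma$ is dense near $p$, this contradicts undeformability. Hence $\dim V=n$.

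(ii) Here $e=1$ and $v(x)=x$. Suppose $C$ has rank at least $2$. At each $q\in M\setminus\Sigma$ it then has a holomorphic section $F'$ with $F'(q)$ independent of $F(q)$. By \eqref{e.fibre}, $[F+tF']$ is a deformation of $f$ at $q$, and we again have a contradiction. So $C$ has rank one. It is then a meromorphic map $\widetilde U\to\CP{N}$ extending $f$.
\end{proof}

We now show that Theorem~\ref{t.1} is sharp.

\begin{ex}
Let $M=\{(z,re^{i\theta}): r,\theta\in\mathbb R,\ e^{-2\theta}=1-|z|^2\}$, taken near $0\in\CC{2}$. The map $g=(z,w^i)$ sends the half $r>0$ into $S^3$. Its continuation is locally biholomorphic off $X=\{w=0\}$. It takes the value $(0,2)$ at the points $(0,w_k)$ with $\log w_k=-i\log2-2\pi k$, and these tend to $0$.

(a) The map $(\sqrt z,w^i)$ has the compact algebraic target $\{|x_1|^4+|x_2|^2=1\}$ and branches along $z=0$. So correspondences are needed in (i).

(b) The Whitney map $[x_0^2:x_0x_2:x_1x_2:x_1^2]$ sends $S^3$ into $S^5$ and is indeterminate at $[0:0:1]$. Some projective automorphism of the ball moves $(0,2)$ to this point. Composing these two maps with $g$, we get a map into $S^5$ that is indeterminate at every $(0,w_k)$. So the extension in (ii) need not be holomorphic.

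(c) Let $\psi(x)=(x_1+e^{1/(x_2-2)},x_2)$. Then $\psi(S^3)$ is a compact, real-analytic, strictly pseudoconvex hypersurface, and $\psi\circ g$ has essential singularities along $w=w_k$. So the theorem fails for real-analytic targets.
\end{ex}

\begin{ex}
The nowhere minimal hypersurface $\{\im w=0\}$ is sent into $S^3$ by $(e^{i\varphi(w)},0)$, where $\varphi$ is any convergent series with real coefficients. No neighbourhood $U$ works for all these maps.

Similarly, if $f$ is deformable at $q$, then $Z\mapsto f^{\varphi(Z)}(Z)$ sends $M$ into $M'$ for every holomorphic germ $\varphi$ with $\varphi(q)=0$. By the implicit function theorem, one affine coordinate of this map can be any germ with the appropriate value at $q$. It can therefore have a natural boundary arbitrarily close to $q$.
\end{ex}

\section{The equidimensional case}

In this section $M$ is a hypersurface, $E=\CC{n+1}$, and $b(x,y)=y^tHx$ with $H$ as in \eqref{e.Q}. For a holomorphic germ $F$ in $n$ variables with values in $E$, put
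$$
\mathbf F=(F,\partial_1F,\dots,\partial_nF),\qquad J_F=\det\mathbf F .
$$
We have $J_{\lambda F}=\lambda^{n+1}J_F$ for a scalar function $\lambda$. Where $F\neq0$, the zeros of $J_F$ are the critical points of $[F]$. Let $\rho$ be a local defining function of $\M$. Both partial gradients $\rho_Z$ and $\rho_\zeta$ are nonzero.

A \emph{dual pair} at $\mu\in\M$ consists of $E$-valued holomorphic germs $F(Z)$ and $G(\zeta)$, each having no common factor in its components, such that $J_F\not\equiv0$, $J_G\not\equiv0$ and
\begin{equation}\label{e.dual}
b(F(Z),G(\zeta))=a(Z,\zeta)\,\rho(Z,\zeta)
\end{equation}
for a holomorphic germ $a$. The lines spanned by $F$ and $G$ then form a polar pair. Indeed, $F$ and its first derivatives along $\F_2$ span a family of rank $n$. So the reflection of the line of $F$ has rank at most one, and it contains $G$. The same argument applies with $F$ and $G$ interchanged. By the identity theorem, every continuation of this polar pair is again represented by a dual pair.

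Differentiating \eqref{e.dual} at most once in $Z$ and at most once in $\zeta$, and taking the determinant, we obtain the familiar identity
\begin{equation}\label{e.jac}
\det H\cdot J_F(Z)J_G(\zeta)=a^{n+1}L\quad\text{on }\M,\qquad
L=\det\begin{pmatrix}0&\rho_\zeta\\ \rho_Z&\rho_{Z\zeta}\end{pmatrix}.
\end{equation}
Here $L$ is the complexified Levi determinant. Neither $a$ nor $L$ vanishes identically on $\M$.

The next proposition is a transversality statement. For holomorphic maps at points of $M$, such statements are known \cite{ES}. We need one for meromorphic maps and at all points of $\M\setminus\X$.

\begin{propos}\label{p.unit}
For a dual pair at $\mu=(Z_0,\zeta_0)\notin\X$ we have $a(\mu)\neq0$, $F(Z_0)\neq0$ and $G(\zeta_0)\neq0$.
\end{propos}

\begin{proof}
Suppose $a(\mu)=0$, and take an irreducible component $Y$ of the zero set of $a|_\M$ at $\mu$. By \eqref{e.jac} and symmetry, we may assume that $J_F(Z)$ vanishes on $Y$. Then locally $Y=\pi_1^{-1}(D)$ for a complex hypersurface $D\subset\CC{n}$.

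We now move $\mu$ slightly within $Y$ three times. First, since the zero set of $F$ has codimension at least two, we may assume that $D$ is smooth and $F(Z_0)\neq0$. Second, $Y$ is tangent to $\F_1$, so no open piece of $Y$ is tangent to $\F_2$; otherwise that piece would lie in $\X$. We may thus assume that $Y$ is transverse to $\F_2$ at $\mu$, so that $\pi_2|_Y$ is a submersion. Third, this allows us to assume that $J_G(\zeta_0)\neq0$.

Both $a$ and $\rho$ vanish on $Y$, so \eqref{e.dual} gives
$$
b(F(Z),G(\zeta))=b(\partial_jF(Z),G(\zeta))=0,\qquad (Z,\zeta)\in Y,\quad 1\le j\le n .
$$
For fixed $Z\in D$, the point $\zeta$ runs through a hypersurface. As $[G]$ is biholomorphic, the corresponding vectors $G(\zeta)$ span a space of dimension at least $n$. Hence every $\partial_jF(Z)$ is proportional to $F(Z)$, and $[F]$ has a constant value $[c]$ on $D$ near $Z_0$. But then $b(c,G)=0$ on the open set $\pi_2(Y)$, contradicting $J_G\not\equiv0$.

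So $a(\mu)\neq0$. At $\mu$ we have $b(F,dG)=a\rho_\zeta\neq0$ and $b(dF,G)=a\rho_Z\neq0$, which gives the other two assertions.
\end{proof}

Next we show that $F$ satisfies a linear system whose coefficients have at worst poles, even on $X$. The computation is the classical one for projective connections. The last assertion below is a version of \cite[Proposition~5.1]{KS}.

\begin{propos}\label{p.system}
Identify an open part of $\M$, possibly meeting $\X$, with a product of polydiscs $U_0\times B$, so that $\pi_1$ is the projection to $U_0$. There is a meromorphic matrix-valued $1$-form $\Omega$ on $U_0$ such that
$$
d\mathbf F=\mathbf F\,\Omega
$$
for every dual pair $(F,G)$ at a point of $U_0\times B$ with $J_F\equiv1$. Consequently, if $(F,G)$ and $(F',G')$ are dual pairs at the same point, then $[F']=[\Lambda F]$ for a constant invertible matrix $\Lambda$.
\end{propos}

\begin{proof}
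Since $\mathbf F$ is invertible, we can write
$$
\partial_i\partial_jF=\sum_{k=1}^n\Gamma^k_{ij}\partial_kF+\Gamma^0_{ij}F .
$$
Differentiating $J_F\equiv1$ gives
\begin{equation}\label{e.trace}
\sum_k\Gamma^k_{ik}=0 .
\end{equation}
Compare the coefficients of $\partial_kF$ in $\partial_k(\partial_i\partial_jF)=\partial_j(\partial_i\partial_kF)$ and sum over $k$. By \eqref{e.trace}, this gives
$$
(n-1)\Gamma^0_{ij}=\sum_{k,l}\Gamma^l_{ik}\Gamma^k_{lj}-\sum_k\partial_k\Gamma^k_{ij},
$$
with all sums running from $1$ to $n$. So it suffices to determine the $\Gamma^k_{ij}$ with $k\geq1$. We regard them as a $\CC{n}$-valued quadratic form $\Gamma$.

At a point of $\M$, differentiate \eqref{e.dual} twice in a direction $\xi\in\CC{n}$ with $\rho_Z\cdot\xi=0$. Using $b(\partial_kF,G)=a\rho_{Z_k}$ and cancelling $a$, we get
\begin{equation}\label{e.geod}
\rho_Z\cdot\Gamma(\xi,\xi)=\rho_{ZZ}(\xi,\xi).
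\end{equation}
The assertion is local, so we may assume $\rho_{Z_n}\neq0$ and parametrize the vectors $\xi$ by their first $n-1$ coordinates $\xi'$. By the identity theorem, \eqref{e.geod} holds for all points of $B$. Thus \eqref{e.trace} and \eqref{e.geod} form a system of linear equations for $\Gamma(Z)$, with \eqref{e.geod} indexed by the points of $B$ and by $\xi'$. Its coefficients are holomorphic in $Z\in U_0$ and do not depend on $F$.

For generic $Z$, the homogeneous system has only the zero solution. Indeed, where $L\neq0$, the map $\zeta\mapsto[\rho_Z(Z,\zeta)]$ is a local biholomorphism from the fibre over $Z$ to $\CP{n-1}$. So for $\xi$ in an open set, a homogeneous solution $\Gamma(\xi,\xi)$ is annihilated by an open set of the covectors that annihilate $\xi$. It is therefore proportional to $\xi$. Hence $\Gamma(\xi,\xi)=\ell(\xi)\xi$ for a linear form $\ell$, and \eqref{e.trace} forces $\ell=0$. Cramer's rule, applied to a suitable finite subsystem, now expresses $\Gamma$ by meromorphic functions on $U_0$ that do not depend on $F$.

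For the last assertion, pass to a nearby point where $J_F$ and $J_{F'}$ are nonzero, and rescale so that both equal $1$. Then $d(\mathbf F'\mathbf F^{-1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.2}(i)]
Let $p$ be the base point of $f$, and write $f=[F]$ with $F(p)\neq0$. Then $(F,\bar F)$ is a dual pair at $(p,\bar p)$. By Theorem~\ref{t.cover}, it continues along $s\circ\gamma$, up to scalar factors, for every path $\gamma$ in $U\setminus X$ starting at $p$. The resulting branches of $f$ are holomorphic by Proposition~\ref{p.unit}. Two branches at $Z$ come from dual pairs at the same point $s(Z)$, so Proposition~\ref{p.system} applies to them.
\end{proof}

\section{Application: transfer of sphericity and algebraicity}

\begin{proof}[Proof of Theorem~\ref{t.2}(ii) and (iii)]
(ii) Let the branch at $q$ come from a dual pair $(F,G)$ at $(q,\bar q)$. By \eqref{e.herm}, $(\bar G,\bar F)$ is a dual pair at the same point. By Propositions~\ref{p.unit} and~\ref{p.system}, $\bar G=\lambda\Lambda F$ with $\Lambda$ a constant invertible matrix and $\lambda$ a nonvanishing function. The nondegenerate sesquilinear form $h'(x,y)=h(x,\Lambda y)$ therefore satisfies
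\begin{equation}\label{e.trans}
h'(F(Z),F(Z))=a'(Z,\bar Z)\,\rho(Z,\bar Z),\qquad a'(q,\bar q)\neq0 .
\end{equation}
Near a generic point, $([F],[\bar F])$ maps $\M$ onto an open piece of the irreducible hypersurface $\{h'(x,\bar y)=0\}\subset\CP{n}\times\CP{n}$. It follows that
\begin{equation}\label{e.unique}
\text{a sesquilinear form $h''$ with $h''(F,F)=0$ on $(M,q)$ is a multiple of $h'$.}
\end{equation}
This applies to the adjoint of $h'$, so a nonzero multiple of $h'$ is Hermitian. That multiple has a null vector, and hence defines a hyperquadric. By \eqref{e.trans}, the branch sends $(M,q)$ transversally into it. Finally, $J_G(\bar q)$ vanishes exactly when $J_F(q)$ does. So \eqref{e.jac} shows that $L(q,\bar q)=0$ if and only if $J_F(q)=0$.

(iii) By (i), all branches have the same critical set $D\subset U\setminus X$. It is empty or a complex hypersurface. By (ii), $D\cap M=\emptyset$. We must show that the closure of $D$ contains no point of $X$.

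Suppose it contains $0\in X$. By \eqref{e.jac} and Proposition~\ref{p.unit}, near $0$ the set $D$ lies in the proper analytic set $\{Z\in U_0:L|_{\{Z\}\times B}\equiv0\}$. So the closure of $D$ is a union of irreducible components of this set, none of them contained in $X$. In normal coordinates it therefore contains a holomorphic curve $t\mapsto(z(t),t^k)$ through $0$. On a small circle $|t|=\varepsilon$, the function $\im w-(\re w)^m\phi$ takes both signs, at points where $w=\pm i\varepsilon^k$. So it vanishes somewhere on the circle. This gives a point of $D\cap M$, a contradiction.
\end{proof}

Theorem~\ref{t.1} yields a transfer statement for general algebraic targets, in any CR codimension. Recall that $M$ is \emph{holomorphically nondegenerate} if no nonzero germ of a holomorphic vector field has both its real and its imaginary part tangent to $M$. We use the following theorem of Baouendi, Ebenfelt and Rothschild \cite{BER1}: a local biholomorphism between generic, minimal, holomorphically nondegenerate real-algebraic manifolds is algebraic.

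\begin{thm}
Let $M$ be as in Theorem~\ref{t.1} and holomorphically nondegenerate. If $M$ is locally biholomorphic to a real-algebraic manifold at one point, then it is so at all points of a dense open subset of $M$.
\end{thm}

\begin{proof}
Openness is clear. Let $f$ be such a biholomorphism at $p$, and let $M'$ be the real Zariski closure of $f(M)$. Moving $p$, we may assume that $p\notin X$ and that $M'=f(M)$ near $f(p)$. A deformation of $f$ would give a nonzero holomorphic field $(df)^{-1}\partial_tf^t|_{t=0}$ with real and imaginary parts tangent to $M$. So $f$ is undeformable. By Theorem~\ref{t.1}(i), its components are algebraic over the field of meromorphic functions on $\widetilde U$.

Take a connected neighbourhood of the diagonal in $\M$ on which $Z,\bar\zeta\in U$, and remove the points where $Z\in X$ or $\bar\zeta\in X$. The components of $(f(Z),\bar f(\zeta))$ are algebraic over the meromorphic functions on the universal cover of the remaining connected manifold. Hence they continue holomorphically along all paths in that cover which avoid a certain proper analytic subset.

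Since the diagonal is a uniqueness set, we can in this way reach $(q,\bar q)$ for a dense set of points $q\in M\setminus X$, and obtain there a germ $(F(Z),G(\zeta))$ with $F$ and $G$ biholomorphic. This germ maps $\M$ onto an open piece of the algebraic complexification of $M'$.

Consider, near $(q,q)$, the generic manifold
$$
\widehat M=\{(Z,W)\in\CC{2n}:(Z,\bar W)\in\M\}.
$$
Its complexification is that of $M\times M$, with the two groups of conjugate variables interchanged. So $\widehat M$ is minimal and holomorphically nondegenerate. The map $(F(Z),\bar G(W))$ sends it onto a real-algebraic manifold. Since $\widehat M$ is symmetric in $Z$ and $W$, so does $(\bar G(Z),F(W))$. By \cite{BER1}, the map $\psi=\bar G\circ F^{-1}$ is algebraic. Therefore the germ
$$
F(M)=\{x:(x,\overline{\psi(x)})\in(F,G)(\M)\}
$$
is real-algebraic.
\end{proof}

\section{The monodromy}

We prove the three parts of Theorem~\ref{t.3} in turn. Write $h^\pm(x,y)=y^*H^\pm x$.

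\begin{proof}[Proof of Theorem~\ref{t.3}(i)]
Use normal coordinates, and let $F^\pm$ be local lifts of $f^\pm$ to $\CC{n+1}$. For small $\varepsilon>0$, and for $Z$ and $W$ near $(0,\varepsilon)$, we have
$$
h^+(F^+(Z),F^+(W))=0\quad\text{whenever }(Z,\bar W)\in\M .
$$
Continue this identity along the path
$$
Z=(0,\varepsilon e^{i\theta}),\qquad W=(0,\varepsilon e^{-i\theta}),\qquad 0\le\theta\le\pi .
$$
This is possible because $(Z,\bar W)\in\M$ along the path, by \eqref{e.normal}. In the variable $W$ the branch $f^+$ becomes $f^-$. In the variable $Z$ it becomes $\sigma\circ f^-$. Setting $W=Z$ at the end, we obtain $h^+(\sigma F^-,F^-)=0$ on $M^-$. By \eqref{e.unique}, the matrix $H^+\sigma$ is a multiple of $H^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.3}(ii)]
Let $H^\pm$ be given. Put $h=h^+$ and $S=(H^+)^{-1}H^-$. Then $h^-(x,y)=h(Sx,y)$, and $S$ is self-adjoint for $h$.

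\smallskip
{\bf Step 1.} Let $E_1$ be the sum of the generalized eigenspaces of $S$ for negative real eigenvalues, and let $E_0$ be the sum of the others. These spaces are $h$-orthogonal. The principal logarithm gives an $h$-self-adjoint operator $B$ that preserves both and satisfies
\begin{equation}\label{e.log}
S=e^{2\pi B}\ \text{ on }E_0,\qquad S=-e^{2\pi B}\ \text{ on }E_1 .
\end{equation}
The Hermitian forms $h(e^{tB}\cdot,\cdot)$, $t\in\mathbb R$, are nondegenerate on $E_0$ and on $E_1$. So $h^-$ has the signature of $h$ on $E_0$, and that of $-h$ on $E_1$. Since $h^+$ and $h^-$ are both indefinite, $h$ must be indefinite on $E_0$ or on $E_1$. Replacing $H^-$ by $-H^-$ if necessary, we assume that it is indefinite on $E_0$.

\smallskip
{\bf Step 2.} We arrange that some $c\in E_0$ satisfies
\begin{equation}\label{e.null}
h(c,c)=0,\qquad h(Bc,c)\neq0 .
\end{equation}
If there is no such $c$, then $h(B\cdot,\cdot)$ vanishes on the null cone of the indefinite form $h|_{E_0}$. It is then a multiple of $h|_{E_0}$, so $B$ is scalar on $E_0$. In that case choose null vectors $c_1,c_2\in E_0$ with $h(c_1,c_2)=1$. Add to $B$ the operator that sends $c_1$ to $ic_1$ and $c_2$ to $-ic_2$, and vanishes on their orthogonal complement. This preserves self-adjointness and \eqref{e.log}. Now $c=c_1+ic_2$ is null and $h(Bc,c)=2$.

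\smallskip
{\bf Step 3.} Let $\Pi$ be the projection onto $E_1$ along $E_0$, and put $A=-iB+\Pi/2$. Then $e^{2\pi iA}=S$. By \eqref{e.null}, the vectors $c$ and $Ac$ are independent. Complete them to a basis by $v_1,\dots,v_{n-1}$, and set
$$
x(z)=c+\sum_jz_jv_j=x_0(z)+x_1(z),\quad x_j(z)\in E_j,\qquad f(z,w)=[w^Ax(z)] .
$$
This multiple-valued map is locally biholomorphic for small $z$ and $w\neq0$.

For real $r$ and $\theta$, define the real-valued analytic function
$$
\varrho(z,r,\theta)=h(e^{2\theta B}x_0,x_0)+r\,h(e^{2\theta B}x_1,x_1).
$$
At the origin, $\varrho=0$ and $\partial_\theta\varrho=2h(Bc,c)\neq0$. So the equation $\varrho=0$ has a real-analytic solution $\theta=\varphi(z,r)$ with $\varphi(0,0)=0$. For small $z$, and small $r$ of either sign, the points $(z,re^{i\varphi(z,r)})$ form a real-analytic hypersurface $M$. It contains $X=\{w=0\}$, and $T_0M=\{\im w=0\}$.

Let $\theta=\arg w$. Since $e^{-iB\log|w|}$ preserves $h$, we have
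$$
h^+(w^Ax,w^Ax)=\varrho(z,|w|,\theta),\qquad
h^-(w^Ax,w^Ax)=\varrho(z,-|w|,\theta+\pi).
$$
On $M^+$ take the branch with $\theta=\varphi(z,r)$; there $|w|=r$. Its clockwise continuation to $M^-$ has $\theta=\varphi(z,r)-\pi$; there $|w|=-r$. The two formulas give $f^\pm(M^\pm)\subset\Q^\pm$. As $f$ is locally biholomorphic, $M\setminus X$ is Levi nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.3}(iii)]
The matrix $S=(H^+)^{-1}H^-$ is similar to $S^*$, and hence to $\bar S$. So its Jordan form is invariant under complex conjugation, and $S$ is similar to a real matrix.

Conversely, let $S$ be real and invertible. By \cite{TZ}, there is an invertible real symmetric matrix $H$ with $HS=S^tH$. If $H$ and $HS$ are both indefinite, apply (ii) to $H^+=H$ and $H^-=HS$. If one of them is definite, then $S$ is diagonalizable over $\mathbb R$. Since $n+1\geq3$, two of its diagonal entries have the same sign. Replace $H$ by an invertible matrix that is diagonal in the eigenbasis and has opposite signs at these two places. Then $H$ and $HS$ are both indefinite, and (ii) applies. Finally, composing $f$ with automorphisms of $\CP{n}$ gives all conjugates of $S$.
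\end{proof}

\begin{rema}
For maps into hyperquadrics in $\CP{N}$ with $N>n$, Theorem~\ref{t.1} continues the map to both halves of $M$, but we prove no analogue of Theorem~\ref{t.3}. In particular, we do not know whether a transversal map of $M^+$ into such a hyperquadric forces $M^-$ to admit one with the same $N$.
\end{rema}

\section{The $1$-nonminimal case}

We recall some facts about a system $dY=Y\omega$, where $\omega$ is a meromorphic matrix $1$-form in one variable $\tau$ near $0$; see \cite[Chapter~3]{vdPS}. By the Hukuhara--Turrittin theorem, the system has a finite set of \emph{exponential factors}. These are the polynomials in a fractional power of $1/\tau$, without constant term, whose exponentials occur in a formal fundamental solution. They are unchanged by meromorphic gauge transformations, and by adding a scalar form with a simple pole. Under a change of the variable they transform by substitution, followed by taking the polar part. They all vanish if and only if the singularity is regular. In that case every fundamental solution has the form $\tau^AK(\tau)$, with $A$ constant and $K$ meromorphic at $0$.

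\begin{proof}[Proof of Theorem~\ref{t.4}]
In normal coordinates, $\M$ has the defining function $\rho=\tau-\vartheta(Z,\chi)$, where
$$
\vartheta=w\,u(z,w,\chi),\qquad u(0,w,\chi)=u(z,w,0)=1 .
$$
The condition $m=1$ says that $u(z,0,\chi)\not\equiv1$. We work in a small polydisc $U_0$ about $0$. Choose a Levi nondegenerate point $p=(z_p,w_p)\in M^+$ close to $0$. Near $p$, write $f^+=[F]$ with $J_F\equiv1$, and put $G=\bar F$. By Proposition~\ref{p.system}, $d\mathbf G=\mathbf G\bar\Omega$, with $\bar\Omega$ meromorphic near $0$.

\smallskip
{\bf Step 1.} Fix $\chi$ near $\bar z_p$, and put $Y(\tau)=(\mathbf G(\chi,\tau)^tH)^{-1}$. Then $\det Y$ is constant, and $dY=Y\omega$, where $\omega$ is the restriction of $-\bar\Omega^t$ to the disc on which $\chi$ is fixed. This restriction is defined and meromorphic, because $\bar\Omega$ is holomorphic near $\bar p$.

Differentiating \eqref{e.dual} in $\zeta$ gives $\mathbf G^tHF=a\,(0,\rho_\zeta)^t$ on $\M$. So near $p$,
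\begin{equation}\label{e.factor}
F=a\,Y(\vartheta)P,\qquad P=(0,-\vartheta_\chi,1)^t .
\end{equation}
Here $a$, $\vartheta$ and $P$ are regarded as functions of $Z$, and the last two are holomorphic in $U_0$.

The vector $Y(\vartheta)P$ and its first derivatives form a matrix $Y(\vartheta)W'$ with $W'$ meromorphic in $U_0$. As $J_F\equiv1$, the function $a^{-n-1}$ is a constant multiple of $\det W'$. So $a^{n+1}$ and $da/a$ extend meromorphically to $U_0$, and
\begin{equation}\label{e.gauge}
\mathbf F=a\,Y(\vartheta)W,
\end{equation}
where $W$ is meromorphic in $U_0$, and is holomorphic and invertible near $p$.

\smallskip
{\bf Step 2.} There are $\chi_1,\chi_2$ near $\bar z_p$ for which
$$
\kappa(z)=u(z,0,\chi_1)/u(z,0,\chi_2)
$$
is nonconstant. Otherwise all these ratios would equal their value $1$ at $z=0$. Then $u(z,0,\chi)$ would be independent of $\chi$, and so identically $1$.

Mark the objects of Step~1 for $\chi_j$ by the index $j$. Restrict the two formulas \eqref{e.gauge} to a disc on which $z$ is fixed near $z_p$. They show that $\vartheta_1^*\omega_1$ and $\vartheta_2^*\omega_2$ differ on this disc by a meromorphic gauge transformation and by the scalar form $d\log(a_2/a_1)$, which has at most simple poles. So the two systems have the same exponential factors at $w=0$.

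Suppose that $\omega_2$ has an exponential factor with leading term $c\tau^{-\delta}$, where $c\neq0$ and $\delta>0$. Then $\omega_1$ has one whose leading coefficient has modulus $|c|\,|\kappa(z)|^\delta$. This number takes infinitely many values as $z$ varies, whereas $\omega_1$ does not depend on $z$. This contradiction shows that $\omega_2$ has a regular singularity at $0$.

\smallskip
{\bf Step 3.} Continue $Y_2$ towards $0$, avoiding the other poles of $\omega_2$. There it takes the form $\tau^AK(\tau)$, with $K$ meromorphic at $0$. By \eqref{e.factor}, near $0$ a branch of $f$ equals
$$
[\,w^Au^AK(wu)P_2\,],\qquad u=u(z,w,\chi_2).
$$
After multiplication by a power of $w$, the vector $u^AK(wu)P_2$ is holomorphic at $0$. The other branches have the same form, because $\Lambda w^A=w^{\Lambda A\Lambda^{-1}}\Lambda$. This proves the formula.

If $\Q^+=\Q^-$, then $e^{2\pi iA}$ is scalar, by Theorem~\ref{t.3}(i). So $A$ is diagonalizable and its eigenvalues differ by integers. Hence $[w^A\Psi]$ is meromorphic at $0$. Conversely, a meromorphic extension is single-valued, and so $\Q^+=\Q^-$.
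\end{proof}

\begin{ex}
The theorem fails for $m=2$. The map $(z,e^{i/w})$ sends both halves of the $2$-nonminimal hypersurface $2\im w=|w|^2\log(1-|z|^2)$ into $S^3$. It is single-valued and has an essential singularity along $X$. Examples of single-valued maps that do not extend to $X$ were first given in \cite{KS2}.
\end{ex}

\end{document}
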